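\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Hilbert's sixteenth problem for piecewise polynomial systems]
{Hilbert's sixteenth problem for piecewise polynomial differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C07. Secondary 34A36, 34E15}
\keywords{Hilbert numbers; Piecewise smooth planar differential systems; Separation radials; Periodic equations; Limit cycles.}

\begin{abstract}
We bound the number of crossing limit cycles of a planar piecewise polynomial system, with an arbitrary algebraic separation curve, in terms of the classical Hilbert number at a polynomially larger degree. The proof rests on a criterion for the fixed points of compositions of transition maps. It also reduces Hilbert's problem for all planar polynomial systems to scalar periodic equations with a rational right-hand side. Combined with the recently announced finiteness of the Hilbert numbers, the result gives a bound for piecewise polynomial systems that depends only on the degrees.
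\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Let $\cH(n)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of limit cycles of planar polynomial vector fields of degree at most $n$. The second part of Hilbert's sixteenth problem asks for this number. The same question is asked for piecewise polynomial systems, in which the plane is cut into zones and each zone carries its own polynomial vector field.

Most results on the piecewise problem concern particular families. Huang, Liang and Zhang \cite{HLZ} in 2020 used a Chebyshev criterion to count the zeros of the first order Melnikov function for one quadratic center, perturbed in zones separated by radials. They studied how the count depends on the number and the position of the radials. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} in 2023 gave a uniform bound for two linear zones separated by a straight line. In 2026 Bravo and Trinidad-Forte \cite{BT} gave a bound for piecewise linear equations on the cylinder, Liang and Huang \cite{LH} studied bifurcations in piecewise smooth Abel equations, and Ascoli and Novaes \cite{AN} obtained lower bounds for piecewise polynomial systems. As far as we know, no bound has been available for general nonlinear zones, and it has not been known that an individual system has finitely many crossing limit cycles.

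The smooth problem has changed recently. Lundberg \cite{Lun} proved that $\cH(n)\ge\lfloor n/12\rfloor^4$ for $n\geq 24$, and a preprint of OpenAI \cite{O} states that every $\cH(n)$ is finite. In \cite{HA} the results of that preprint are applied to the Hilbert--Arnold problem.

It is natural to try to smooth a piecewise system and then apply the smooth theory. The difficulty is the degree. The regularization of Sotomayor and Teixeira \cite{ST} is not polynomial, and the degree of a polynomial approximation to it grows with the required precision. This is unavoidable if the coordinates are kept fixed: after normalization, a sequence of polynomial fields of bounded degree has a nonzero polynomial limit point, so it cannot follow two different line fields on two open sets. In this work we approximate the return map instead of the vector field, and we do so in bounded degree.

We first fix the class of systems. Let $f$ be a square-free real polynomial with $1\le\deg f\le d$, and let $\Sigma=\{f=0\}\subset\R^2$. A {\em piecewise polynomial system of type $(m,d,r)$} is a vector field $Z$ that coincides, on each connected component of $\R^2\setminus\Sigma$, with one of $r$ polynomial fields $X_1,\dots,X_r$ of degree at most $m$. Adjacent components may carry the same field, so every partition of the plane into finitely many semialgebraic zones is included. We write $Xf$ for the derivative of $f$ along $X$.

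\begin{definition}\label{def1}
A point $p$ is {\em regular} if, near $p$ and off $\Sigma$, the field $Z$ equals a single $X_i$, and $X_i(p)\ne0$. A point $p\in\Sigma$ is a {\em crossing point} if $\nabla f(p)\neq0$ and the fields $X_i,X_j$ on its two sides satisfy $X_if(p)\,X_jf(p)>0$. A {\em crossing limit cycle} is a periodic orbit made of regular and crossing points that is isolated among such orbits.
\end{definition}

This is the usual notion in the Filippov theory \cite{F}, except that we also count the limit cycles that lie in one zone. Exactly one orbit passes through a regular or crossing point, so distinct crossing limit cycles are disjoint Jordan curves. Denote by $\cP(m,d,r)$ the supremum of their number over all systems of type $(m,d,r)$.

We also consider the scalar periodic equations
\begin{align}\label{eq1}
\frac{dy}{d\theta}=\frac{A(\cos\theta,\sin\theta,y)}{B(\cos\theta,\sin\theta,y)},
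\end{align}
where $A,B$ are polynomials of degree at most $n$ and the denominator is positive for all $(\theta,y)$. Denote by $\cS(n)$ the supremum of the number of their isolated $2\pi$-periodic solutions. The function $\cS$ is nondecreasing, and $\cS(1)\ge1$.

Our first main result is the following.

\begin{theorem}\label{thm1}
Let $m,d,r\ge1$ and $D=d+2rm$. Then
\[
\cP(m,d,r)\le 24\,rD^2\,\cS(225\,rD^3)\le 24\,rD^2\,\cH(900\,rD^3+3).
\]
\end{theorem}

The complement of $\Sigma$ has $O(d^2)$ components, so one may always take $r=O(d^2)$.

Theorem \ref{thm1} has content for smooth systems too. Special planar systems, such as those with homogeneous nonlinearities, are classically studied by reducing them to scalar periodic equations \cite{Ch,LN,GYZ,HLZ}. If rational right-hand sides are allowed, the whole of Hilbert's problem admits such a reduction.

\begin{theorem}\label{thm2}
For every $n\ge1$,
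\[
\cS(n)\le\cH(4n+3),\qquad \cH(n)\le 24(2n+1)^2\,\cS\big(225(2n+1)^3\big).
\]
Hence, if one of the three functions $\cH,\cS,\cP$ is finite for all values of its arguments, so are the other two.\end{theorem}

Theorems \ref{thm1} and \ref{thm2} are unconditional. For the next statement we use the main theorem of \cite{O}, which reads: {\em for every $n$ there is a finite constant, depending only on $n$, that bounds the number of isolated periodic orbits of every real planar polynomial vector field of degree at most $n$}. That work is a preprint, and we do not reprove it.

\begin{corollary}\label{cor1}
By the theorem of \cite{O}, the number of crossing limit cycles of a planar piecewise polynomial system is finite, and it is bounded by a constant that depends only on the degree of the vector fields and the degree of the separation curve.
\end{corollary}

This is the existential part of Hilbert's sixteenth problem for piecewise polynomial systems. The constant is explicit only in terms of $\cH$. Periodic orbits with sliding segments are not counted.

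The tool behind these results is a criterion for maps of the line.

\begin{definition}\label{def2}
A {\em link} of order $k\ge1$ is the transition map from $t=0$ to $t=1$ of an equation $dy/dt=R(t,y)$, where $R=A/B$ for polynomials with
\[
\deg A\le 2k,\qquad \deg B\le 2k+2,\qquad B\ge c\,(1+t^2+y^2)^{k+1}\ \text{ for some } c>0 .
\]
A {\em chain} is a composition of links, and its {\em weight} is $\sum_j(3k_j+4)$, where the $k_j$ are the orders of the links. A continuous map $\varphi:U\to\R$, with $U\subset\R$ open, {\em has weight at most $w$} if for every finite $K\subset U$ and every $\varepsilon>0$ there is a chain $g$ of weight at most $w$ with $|g-\varphi|<\varepsilon$ on $K$.
\end{definition}

\begin{theorem}\label{thm3}
A map of weight at most $w$ has at most $\cS(w+1)$ isolated fixed points.
\end{theorem}

To apply the criterion we show that the passage of a polynomial field between two algebraic arcs has weight linear in the degrees. For this we turn each arc into a double curve of singular points and add a slow drift along it. An orbit that reaches the arc is then carried to a straight section, and its small distance from the arc records where it arrived. The mechanism is that of the entry--exit relation for a non-hyperbolic slow curve, see De Maesschalck and Schecter \cite{DS} and De Maesschalck and Torregrosa \cite{DT}. Placing several vector fields far apart inside a single one is in the spirit of the patchworking of Itenberg and Shustin \cite{IS}.

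For one straight line there is a shorter argument, and it gives a sharper bound.

\begin{proposition}\label{prop1}
For every $m\ge1$, $\ \cH(m)\le\cP(m,1,2)\le\cH(2m+4)$.
\end{proposition}

Section 2 establishes the calculus of weights and the result on passages. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Section 3, and Proposition \ref{prop1} in Section 4. Section 5 treats systems separated by radials, piecewise periodic equations and Melnikov functions.

\section{Preliminaries}

\subsection{Maps of finite weight}
The function $R$ of a link satisfies
\begin{align}\label{eq2}
|R|+|\partial_yR|\le \frac{C}{1+t^2+y^2}.
\end{align}
So every chain is an increasing analytic diffeomorphism of $\R$.

\begin{lemma}\label{lem1}
The following statements hold.
\begin{itemize}
\item[(i)] If $\varphi$ and $\psi$ have weights at most $w$ and $w'$, then $\psi\circ\varphi$ has weight at most $w+w'$ on its domain.
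\item[(ii)] If $\varphi$ has weight at most $w$, so does $y\mapsto-\varphi(-y)$. If in addition $\varphi$ is injective, so does $\varphi^{-1}$.
\item[(iii)] Let $A,B$ be polynomials of degree at most $k$, with $k\geq1$. Suppose that for each $y_0$ in an open set $U$ the solution of $dy/dt=A/B$, $y(a)=y_0$, exists on $[a,b]$ and avoids $\{B=0\}$. Then $y_0\mapsto y(b)$ has weight at most $3k+4$ on $U$.
\item[(iv)] If $c>0$, the map $y\mapsto q-c/(y-p)$ has weight at most $24$ on each of the half-lines $y<p$ and $y>p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $K$ and $\varepsilon$, choose $\eta>0$ such that $\psi(\varphi(y)\pm\eta)$ is defined and is within $\varepsilon/2$ of $\psi(\varphi(y))$ for $y\in K$. Take a chain $g_2$ within $\varepsilon/2$ of $\psi$ at the points $\varphi(y)\pm\eta$, and a chain $g_1$ within $\eta$ of $\varphi$ on $K$. Since $g_2$ is increasing, $|g_2\circ g_1-\psi\circ\varphi|<\varepsilon$ on $K$.

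(ii) The changes $y\mapsto-y$ and $t\mapsto1-t$ preserve the class of links of a given order. So the conjugate by $y\mapsto -y$ and the inverse of a chain are chains of the same weight. This gives the first assertion. An injective $\varphi$ is strictly increasing, because it is a pointwise limit of increasing maps. If a chain $g$ is close enough to $\varphi$ at $y\pm\eta$, then $g(y-\eta)<\varphi(y)<g(y+\eta)$, that is, $|g^{-1}(\varphi(y))-y|<\eta$. This gives the second assertion.

(iii) Rescale $[a,b]$ to $[0,1]$. For $\delta>0$ the function
\[
R_\delta=\frac{AB}{B^2+\delta(1+t^2+y^2)^{k+1}}
\]
defines a link of order $k$. As $\delta\to0$ it converges to $A/B$ uniformly near the graphs of any finitely many of the given solutions.

(iv) By (iii), an increasing affine map has weight at most $7$, since it is a transition map of a linear equation. On $y<0$ the map $y\mapsto-1/y$ is the transition map of $dy/dt=1+y^2$ over $[0,\pi/2]$, so it has weight at most $10$. By (ii) the same holds on $y>0$. Now apply (i).
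\end{proof}

We will also use the following immediate consequence of Definition \ref{def2}. Let $\varphi$ be continuous. If on each finite subset of its domain it can be approximated arbitrarily well by maps of weight at most $w$, defined near that subset, then $\varphi$ has weight at most $w$.

\subsection{A boundary layer along an algebraic arc}
Let $X=(P,Q)$ be a polynomial field in the $(t,y)$-plane and let $f$ be a polynomial. A compact arc $\beta=\{(t,\beta(t)):a\le t\le b\}\subset\{f=0\}$ is {\em absorbing} for $(X,f)$ if
\[
P>0,\qquad f_y\ne0,\qquad Xf<0\qquad\text{on }\beta .
\]
As a coordinate on $\beta$ we use a primitive $\tau$ of $1/f_y(t,\beta(t))$. It is the time of the Hamiltonian field $(f_y,-f_x)$, where here and in this section $f_x$ denotes the derivative of $f$ with respect to the first variable $t$.

A point $p$ with $f(p)>0$ is {\em captured at $t_0\in(a,b)$} if its forward orbit reaches $q=(t_0,\beta(t_0))$, with $P>0$ on the closed orbit segment from $p$ to $q$ and $f>0$ on this segment except at $q$. By transversality, the captured points form an open set on which $t_0$ is continuous.

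Let $\sigma$ be the sign of $f_y$ on $\beta$. For $\varepsilon>0$ put
\begin{align}\label{eq3}
X_\varepsilon=f^2X-\varepsilon\sigma\,(Xf)\,(f_y,-f_x),\qquad
M_\varepsilon(y)=\tau(b)-\frac{\varepsilon}{|f_y(b,\beta(b))|\,(y-\beta(b))}.
\end{align}
Note that $\deg X_\varepsilon\le\deg X+2\deg f$.

\begin{lemma}\label{lem2}
Let $p$ be captured at $t_0$. For small $\varepsilon>0$, the first component of $X_\varepsilon$ is positive along the forward orbit of $p$ until this orbit meets $t=b$, at a point $(b,y_\varepsilon)$ with $\sigma(y_\varepsilon-\beta(b))>0$. As $\varepsilon\to0$:
\begin{itemize}
\item[(i)] as a graph over $t$, this orbit converges uniformly to the $X$-orbit from $p$ to $q$ followed by the part of $\beta$ over $[t_0,b]$;
\item[(ii)] $M_\varepsilon(y_\varepsilon)\to\tau(t_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a thin tube $T$ around $\beta$ that is given by $a\le t\le b$, $|f|\le\rho_0$ in the coordinates $(t,f)$, and on which $P>0$, $h:=-Xf>0$ and $\sigma f_y>0$. In $T$ the field $X_\varepsilon$ reads
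\begin{align}\label{eq4}
\dot t=f^2P+\varepsilon h|f_y|,\qquad \dot f=-f^2h .
\end{align}
Fix a small $\rho\in(0,\rho_0)$. Shortly before $q$, the $X$-orbit of $p$ crosses the level $f=\rho$ transversally inside $T$, at $t=t_0+O(\rho)$. Up to that point it stays in a compact subset of $\{f>0\}$, and near this set $X_\varepsilon/f^2\to X$. So the $X_\varepsilon$-orbit follows it, and crosses the level $f=\rho$ in $T$ at
\[
t_1=t_0+O(\rho)+o(1)\qquad(\varepsilon\to0).
\]
By \eqref{eq4}, from then on $f$ decreases and stays positive, while $\dot t$ is bounded below by a positive constant. Thus the orbit stays in $T\cap\{0<f\le\rho\}$ until it reaches $t=b$. Since $\rho$ is arbitrary, this proves the first assertion and (i).

Along this last part of the orbit, \eqref{eq4} gives
\[
\frac{dt}{|f_y|}=-\frac{P}{h|f_y|}\,df+\varepsilon\, d\Big(\frac1f\Big).
\]
Integrating from $t_1$ to $b$, we obtain
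\[
\sigma\big(\tau(b)-\tau(t_0)\big)+O(\rho)+o(1)=\frac{\varepsilon}{f(b,y_\varepsilon)}-\frac{\varepsilon}{\rho},
\]
where the constant in $O(\rho)$ does not depend on $\varepsilon$. Let $\varepsilon\to0$ and then $\rho\to0$. It follows that
\[
\frac{\varepsilon}{f(b,y_\varepsilon)}\longrightarrow\sigma\big(\tau(b)-\tau(t_0)\big)>0 .
\]
Finally $f(b,y_\varepsilon)=f_y(b,\beta(b))\,(y_\varepsilon-\beta(b))\,(1+o(1))$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem3}
Suppose that $\deg X\le k$ and $\deg f\le e$, and that the points $(t_*,y)$ are captured for all $y$ in an open set $U$. Then the map $y\mapsto\tau(t_0)$ has weight at most $3(k+2e)+28$ on $U$.
\end{lemma}

\begin{proof}
Let $K\subset U$ be finite. For small $\varepsilon$ the transition map $y\mapsto y_\varepsilon$ of $X_\varepsilon$ from $t=t_*$ to $t=b$ is defined near $K$. It has weight at most $3(k+2e)+4$ there, by Lemma \ref{lem1}(iii). Its values lie on one side of the pole of $M_\varepsilon$, so composing with $M_\varepsilon$ adds at most $24$ to the weight. Now apply Lemma \ref{lem2}(ii).
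\end{proof}

\subsection{The passage between two algebraic arcs}
The next proposition needs a layer at each end of the passage. The two arcs may lie on the same irreducible curve, so we first move them onto two different curves.

\begin{proposition}\label{prop2}
Let $X=(P,Q)$ and the polynomial $F$ have degrees at most $D$. Let $\alpha$ be absorbing for $(X,-F)$ and $\beta$ absorbing for $(X,F)$, with the corresponding coordinates $\tau_\alpha$ and $\tau_\beta$. Let $U$ be an open set of interior points of $\alpha$ whose forward orbits stay in $\{F>0,\ P>0\}$ until they reach an interior point of $\beta$. Then the passage map $\varphi:\tau_\alpha\mapsto\tau_\beta$ has weight at most $27D+52$ on $U$.
\end{proposition}

\begin{proof}
Fix a finite set $K$ of values of $\tau_\alpha$ in $U$.

{\em Step 1: separating the curves.} For small $\eta>0$ put
\[
f_1=F-\eta\,XF,\qquad f_2=F+\eta\,XF .
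\]
Both have degree at most $2D$. By the implicit function theorem there are arcs $\alpha_\eta\subset\{f_1=0\}$ and $\beta_\eta\subset\{f_2=0\}$, over the same $t$-intervals as $\alpha$ and $\beta$, that converge to $\alpha$ and $\beta$ as $\eta\to0$. They are absorbing for $(X,-f_1)$ and $(X,f_2)$ respectively. Normalize their coordinates, still denoted $\tau_\alpha,\tau_\beta$, so that they converge to those of $\alpha$ and $\beta$. The passage map $\varphi_\eta$ from $\alpha_\eta$ to $\beta_\eta$ is defined on $K$ and tends to $\varphi$ there.

Since $XF>0$ on $\alpha$, $XF<0$ on $\beta$, and $f_2-f_1=2\eta XF$, we have
\begin{align}\label{eq5}
f_2>0\ \text{ on }\alpha_\eta,\qquad f_1>0\ \text{ on }\beta_\eta .
\end{align}
Let $\gamma$ be the orbit segment from a point $p\in\alpha_\eta$ with coordinate in $K$ to the point $q\in\beta_\eta$. We claim that
\begin{align}\label{eq6}
f_1>0\ \text{ on }\gamma\setminus\{p\},\qquad f_2>0\ \text{ on }\gamma\setminus\{q\}.
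\end{align}
On a short initial part of $\gamma$, whose length does not depend on $\eta$, we have $Xf_1>0$ and $XF>0$. Hence $f_2>f_1>0$ after $p$. On a short final part we have $Xf_2<0$ and $XF<0$. Hence $f_1>f_2>0$ before $q$. On the rest of $\gamma$, $F$ is bounded below by a positive constant independent of $\eta$. This proves \eqref{eq6} for small $\eta$. We now fix such an $\eta$.

{\em Step 2: the layer at $\beta_\eta$.} By \eqref{eq6}, each of the points $p$ is captured by $\beta_\eta$. Form $X_\varepsilon$ and $M_\varepsilon$ as in \eqref{eq3} with $f=f_2$. Then $\deg X_\varepsilon\le5D$. By Lemma \ref{lem2}, the $X_\varepsilon$-orbit of $p$ reaches the line $t=b$, where $b$ is the right end of the $t$-interval of $\beta$. Denote the $y$-coordinate of the point reached by $\psi_\varepsilon(\tau_\alpha)$. For small $\varepsilon$ the map $\psi_\varepsilon$ is defined, continuous and injective near $K$, and
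\begin{align}\label{eq7}
M_\varepsilon\circ\psi_\varepsilon\to\varphi_\eta\quad\text{on }K .
\end{align}

{\em Step 3: the layer at $\alpha_\eta$.} Near $\alpha_\eta$ we have $X_\varepsilon\to f_2^2X$, and $f_2>0$ by \eqref{eq5}. So for small $\varepsilon$ the first component of $X_\varepsilon$ and $X_\varepsilon f_1$ are positive there. Moreover $f_1>0$ along the $X_\varepsilon$-orbit from $p$ to $t=b$, except at $p$. Indeed, near $p$ this follows from $X_\varepsilon f_1>0$, and elsewhere it follows from Lemma \ref{lem2}(i), \eqref{eq5} and \eqref{eq6}.

Pass to the coordinates $(\tilde t,\tilde y)=(-t,-y)$ and the field $-X_\varepsilon$. The arc $\alpha_\eta$ is absorbing for $(-X_\varepsilon,f_1)$, and its coordinate is $-\tau_\alpha$, because $d\tilde t/(f_1)_{\tilde y}=dt/(f_1)_y=-d\tau_\alpha$. We have just shown that the end points of our orbits on $t=b$ are captured by this arc, and so are all nearby points. By Lemma \ref{lem3}, the map $-y\mapsto-\tau_\alpha$ has weight at most $3(5D+4D)+28=27D+28$ near these points. By Lemma \ref{lem1}(ii), $\psi_\varepsilon$ has the same bound near $K$.

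Therefore $M_\varepsilon\circ\psi_\varepsilon$ has weight at most $27D+52$ near $K$. Let $\varepsilon\to0$ in \eqref{eq7}, and then let $\eta\to0$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\varphi$ have weight at most $w$, and take $N$ of its isolated fixed points. Surround them by disjoint compact intervals that contain no other fixed point, and consider $\varphi(y)+c-y$ for small $c\neq0$. If $\varphi(y)-y$ changes sign at one of the fixed points, the sign change persists. If it does not, then for one sign of $c$ the fixed point produces two sign changes. Choose the sign of $c$ that works for at least half of the points of the second kind. We obtain $N$ intervals with disjoint interiors such that $\varphi(y)+c-y$ takes values of strictly opposite signs at the two ends of each. The same is true of $g(y)+c-y$ for some chain $g=g_k\circ\dots\circ g_1$ of weight at most $w$.

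Let $R_j$ be the function that defines $g_j$, and let $k_j$ be its order. We place the $j$-th link at height $j\Lambda$, with $\Lambda$ large, and move the solution from one height to the next by narrow pulses. Put $\varepsilon=\Lambda^{-2}$ and
\[
p_j(t)=\frac{\varepsilon}{\pi\big((t-j)^2+\varepsilon^2\big)},\qquad
\Phi(t)=\int_{-\infty}^t\Big(\Lambda\sum_{j=0}^{k-1}p_j+(c-k\Lambda)\,p_k\Big).
\]
Consider, for $t\in\R$, the equation
\begin{align}\label{eq8}
\frac{dy}{dt}=\Phi'(t)+\sum_{j=1}^kR_j(t-j+1,\,y-j\Lambda).
\end{align}

We first check that the substitution $t=\tan(\theta/2)$ turns \eqref{eq8} into an equation \eqref{eq1} of degree at most $w+1$. Write $u=\cos(\theta/2)$ and $v=\sin(\theta/2)$, so that $dt=d\theta/(2u^2)$. If $R_j=A_j/B_j$, the $j$-th term of the sum becomes
\[
\frac{u^{2k_j}A_j(v/u-j+1,\,y-j\Lambda)}{2\,u^{2k_j+2}B_j(v/u-j+1,\,y-j\Lambda)} .
\]
The numerator and the denominator are forms of even degree in $(u,v)$. So they are polynomials in $(\cos\theta,\sin\theta,y)$, of degree at most $3k_j+3$. The denominator is at least a positive multiple of $(u^2+(v-(j-1)u)^2)^{k_j+1}$, so it is positive everywhere. Each of the $k+1$ pulses becomes a constant divided by $(v-ju)^2+\varepsilon^2u^2$, which is positive and has degree one in $(\cos\theta,\sin\theta)$. Over a common denominator the degree is at most $\sum_j(3k_j+3)+k+1\le w+1$.

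The return map $\Pi_\Lambda$ of this equation from $\theta=-\pi$ to $\theta=\pi$ is $y(-\infty)\mapsto y(+\infty)$. It is defined and analytic on all of $\R$. Put $z=y-\Phi(t)$. Then
\[
\frac{dz}{dt}=G_\Lambda(t,z):=\sum_{j=1}^kR_j\big(t-j+1,\,z+\Phi(t)-j\Lambda\big).
\]
Let $\Lambda\to\infty$. For $t\in(i-1,i)$ with $1\le i\le k$ we have $\Phi(t)-i\Lambda\to0$, since $\Lambda\varepsilon\to0$. For $t\notin[0,k]$ the value $\Phi(t)$ stays bounded. By \eqref{eq2}, $G_\Lambda(t,z)$ tends to $R_i(t-i+1,z)$ in the first case and to $0$ in the second. Also by \eqref{eq2}, $|G_\Lambda|+|\partial_zG_\Lambda|\le C/(1+t^2)$, with $C$ independent of $\Lambda$. Gronwall's inequality and dominated convergence give $z(+\infty)\to g(z(-\infty))$. Since $\Phi(-\infty)=0$ and $\Phi(+\infty)=c$, we conclude that $\Pi_\Lambda\to g+c$ pointwise.

For large $\Lambda$ the analytic function $\Pi_\Lambda(y)-y$ changes sign in each of the $N$ intervals. So it has at least $N$ zeros, and they are isolated. Hence $N\le\cS(w+1)$.
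\end{proof}

\begin{lemma}\label{lem4}
$\cS(n)\le\cH(4n+3)$.
\end{lemma}

\begin{proof}
Take finitely many isolated periodic solutions of \eqref{eq1}, and choose $c$ such that $y+c>0$ along them. Let $(\rho,\phi)$ be polar coordinates in the $(x_1,x_2)$-plane, and put
\[
\tilde A=\rho^{2n}A(\cos2\phi,\sin2\phi,\rho^2-c),\qquad \tilde B=\rho^{2n}B(\cos2\phi,\sin2\phi,\rho^2-c).
\]
These are polynomials in $(x_1,x_2)$ of degree at most $4n$. The system
\[
\dot x_1=-x_2\rho^2\tilde B+x_1\tilde A,\qquad \dot x_2=x_1\rho^2\tilde B+x_2\tilde A
\]
has degree at most $4n+3$. For $\rho>0$ it satisfies $\dot\phi>0$, and it becomes \eqref{eq1} under $\theta=2\phi$, $y=\rho^2-c$. Its return map is the second iterate of the return map of \eqref{eq1}. The latter is increasing, so the two maps have the same fixed points near the chosen solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
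By Lemma \ref{lem4} it suffices to prove the first inequality. Let $Z$ be of type $(m,d,r)$, with fields $X_i=(P_i,Q_i)$, and let $\Gamma$ be a finite set of its crossing limit cycles.

{\em Step 1: a finite set of arcs.} Let $F$ be the square-free part of the product of $f$ and of all the $P_i,Q_i$ that are not identically zero. Then $\deg F\le D$ and $f$ divides $F$. On each component of $\{F\ne0\}$ the field $Z$ equals some $X_i$, and each of $P_i,Q_i$ has constant sign or vanishes identically.

Since $F$ is square-free, an irreducible factor of $F$ divides $\lambda F_x-F_y$ for at most one real $\lambda$. So we can fix $\lambda>0$ such that $G=\lambda^2F_x^2-F_y^2$ is coprime to $F$. Let $F_i$ be the product of the irreducible factors of $F$ that do not divide $X_iF$. Put
\[
E=\{F=G=0\}\cup\bigcup_{i=1}^r\{F_i=X_iF=0\}.
\]
This set contains the singular points of $\{F=0\}$. By B\'ezout's theorem, $|E|\le2(r+1)D^2\le4rD^2$.

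We call the connected components of $\{F=0\}\setminus E$ the {\em arcs}, and denote their number by $V$. Each arc is smooth and is a graph over both $x+\lambda y$ and $x-\lambda y$. On each arc, each function $X_iF$ either vanishes identically or vanishes nowhere. Each of the two ends of an arc tends to a point of $E$ or to infinity. At most $2D$ ends tend to infinity, and at most $2\mu_p$ ends tend to a point $p$ of multiplicity $\mu_p$. Since $\sum_p\mu_p(\mu_p-1)\le D(D-1)$ for a reduced curve,
\[
V\le\sum_{p\in E}\mu_p+D\le|E|+D^2\le5rD^2 .
\]

{\em Step 2: transversality.} The cycles are disjoint, so at most $|E|$ of them meet $E$. Remove these from $\Gamma$. Suppose that a remaining cycle $\gamma$ meets an arc $\alpha$ at $p$. We claim that the derivatives of $F$ along the two fields adjacent to $\alpha$ are nonzero and have the same sign at $p$.

If $p$ is a crossing point, this holds because $F/f$ does not vanish at $p$. Otherwise $p$ is regular, and one field $X_i$ lies on both sides of $\alpha$. If $X_iF(p)=0$, then $X_i$ is tangent to all of $\alpha$. In that case $\gamma\cap\alpha$ is open and closed in $\alpha$, so $\alpha\subset\gamma$. This is impossible, because $\gamma$ is compact and avoids $E$. The claim follows.

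By Step 1 the claim then holds at every point of $\alpha$. So all cycles cross $\alpha$ transversally and in the same direction. Along $\alpha$, successive crossings with a Jordan curve have opposite directions. Hence each cycle crosses each arc at most once. Each cycle crosses at least one arc, because inside a component of $\{F\ne0\}$ one of the coordinates is strictly monotone along nonconstant orbits.

{\em Step 3: few itineraries.} Call two cycles of $\Gamma$ equivalent if they cross the same arcs. On each arc mark two points such that all crossings with cycles of $\Gamma$ lie strictly between them. A cycle crosses an arc if and only if it encloses exactly one of the two marked points of that arc. So its class is determined by the set of marked points that it encloses. These sets are nonempty, and any two of them are nested or disjoint. There are fewer than $4V$ such subsets of a set of $2V$ points. Thus there are at most $4V$ classes.

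Equivalent cycles $\gamma,\gamma'$ cross their arcs in the same cyclic order. Indeed, they bound an annulus on the sphere. The segments of the arcs between $\gamma$ and $\gamma'$ are disjoint and join the two boundary curves, so they cut the annulus into quadrilaterals. Both cycles cross a given arc in the same direction. They therefore run along the same quadrilateral after the crossing, and reach the same next arc.

{\em Step 4: the return map of a class.} Let $\alpha_1,\dots,\alpha_k$ be the arcs crossed by one class, in cyclic order, and put $\alpha_{k+1}=\alpha_1$. Then $k\le V$. Choose $s_j=\pm1$ such that $s_jF$ decreases when $\alpha_j$ is crossed. Use the time $\tau_j$ of the Hamiltonian field $s_j(F_y,-F_x)$ as a coordinate on $\alpha_j$.

Between $\alpha_j$ and $\alpha_{j+1}$ all cycles of the class lie in the same component $\Omega$ of $\{F\ne0\}$. There $s_{j+1}F=-s_jF>0$, and $Z$ equals a polynomial field $X=(P,Q)$. Choose signs $e_1,e_2$ with $e_1P\ge0$ and $e_2Q\ge0$ on $\overline\Omega$, and put $t=e_1x+e_2\lambda y$. Then $Xt=|P|+\lambda|Q|$ is positive on the orbit segments and on both arcs. Both arcs are graphs over $t$, since $G\neq0$ on them.

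Complete $t$ to a linear system of coordinates with determinant one. Such a change preserves Hamiltonian fields, so $\tau_j$ and $\tau_{j+1}$ are the coordinates of Subsection 2.2. Apply Proposition \ref{prop2} to $X$, to the polynomial $s_{j+1}F$, and to compact parts of the two arcs that contain all the crossing points in their interiors. It shows that the passage map $\tau_j\mapsto\tau_{j+1}$ has weight at most $27D+52$ near the points of the cycles.

By Lemma \ref{lem1}(i), the return map on $\alpha_1$ has weight at most $V(27D+52)$ near the points of the cycles of the class. These points are distinct isolated fixed points of the return map. Since $D\ge3$, we have $V(27D+52)+1\le225\,rD^3$. By Theorem \ref{thm3}, the class contains at most $\cS(225\,rD^3)$ cycles.

Adding over the classes and restoring the cycles removed in Step 2, the original set $\Gamma$ has at most
\[
4rD^2+20\,rD^2\,\cS(225\,rD^3)\le24\,rD^2\,\cS(225\,rD^3)
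\]
elements. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and Corollary \ref{cor1}]
The first inequality of Theorem \ref{thm2} is Lemma \ref{lem4}. A polynomial field of degree at most $n$ is a system of type $(n,1,1)$, and all its limit cycles are counted by Definition \ref{def1}. So $\cH(n)\le\cP(n,1,1)$, and the second inequality is Theorem \ref{thm1} with $D=2n+1$. These inequalities and Theorem \ref{thm1} give the last assertion. Corollary \ref{cor1} follows because one may take $r=O(d^2)$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}

The first inequality follows by taking the same field in both zones. For the second, let $Z=X_\pm=(P_\pm,Q_\pm)$ on $\pm y>0$. We may assume $X_+\ne X_-$. Take $N$ crossing limit cycles. Each of them either avoids the line $y=0$ or crosses it transversally. Choose for each a short transversal section off the line, and disjoint neighborhoods of the cycles.

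First we rotate the fields, following Duff \cite{Du}. Replace $X_\pm$ by $X_\pm+cX_\pm^{\perp}$, where $\perp$ is the rotation by a right angle. Along each smooth part of a cycle, the derivative of the orbit with respect to $c$ gains a component to the left, equal to a positive multiple of
\[
\int\exp\Big(-\int\operatorname{div}X_\pm\Big)\,|X_\pm|^2\,dt>0 .
\]
Transition maps preserve the left side. So at each cycle the displacement function has a nonzero derivative with respect to $c$. As in the proof of Theorem \ref{thm3}, for a small $c$ of a suitable sign we obtain $N$ intervals on the sections, with disjoint interiors, at whose ends the displacement has strictly opposite signs. We keep the notation $X_\pm$ for the rotated fields, which still have degree at most $m$.

Now put $\chi=y/\sqrt{y^2+\varepsilon^2}$ and
\[
Z_\varepsilon=\tfrac12(1+\chi)X_++\tfrac12(1-\chi)X_- .
\]
This analytic field converges to $Z$ on compact sets off the line. It is a convex combination of $X_+$ and $X_-$. So near a crossing point it is bounded and its second component is bounded away from zero, uniformly in $\varepsilon$. An orbit therefore crosses the strip $|y|<\rho$ there with a displacement $O(\rho)$. It follows that the return maps of $Z_\varepsilon$ converge uniformly to those of $Z$ on the $N$ intervals. They are analytic, so $Z_\varepsilon$ has at least $N$ limit cycles for small $\varepsilon>0$.

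The square root can be removed by a change of variable. The formula $y=(w^2-\varepsilon^2)/(2w)$ is a diffeomorphism from $w>0$ onto $\R$, and it gives $\chi=(w^2-\varepsilon^2)/(w^2+\varepsilon^2)$. After multiplication by the positive function $w^m(w^2+\varepsilon^2)^2$, the field $Z_\varepsilon$ becomes
\[
\dot x=(w^2+\varepsilon^2)\,w^m\,(w^2P_++\varepsilon^2P_-),\qquad
\dot w=2w^{m+2}\,(w^2Q_++\varepsilon^2Q_-).
\]
Here $w^mP_\pm$ and $w^mQ_\pm$ are polynomials in $(x,w)$ of degree at most $2m$. So this is a polynomial system of degree at most $2m+4$, and $N\le\cH(2m+4)$. \qed

\begin{remark}
{\rm This argument works because the surface $z^2=y^2+\varepsilon^2$ is rational. For a general separation curve the surface $z^2=f^2+\varepsilon^2$ is not rational, and the layers of Section 2 take the place of the change of variable.}
\end{remark}

\section{Applications to planar differential systems}

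\subsection{Systems separated by radials}
Let $n\ge1$, and let $n+1$ rays from the origin divide the plane into sectors, each carrying a polynomial field of degree at most $m$. This is the class considered in \cite{HLZ}. Take for $f$ the product of the equations of the distinct lines that contain the rays. Then $d\le n+1$, $r=n+1$ and $D\le(n+1)(2m+1)$. A nonsingular point on the part of a line that is not one of the rays is regular. So Definition \ref{def1} counts all limit cycles that avoid the origin and cross the rays transversally, and Theorem \ref{thm1} gives the following.

\begin{proposition}
For any position of the $n+1$ radials and any vector fields of degree at most $m$, the number of crossing limit cycles is at most
\[
24\,(n+1)^3(2m+1)^2\;\cH\big(900\,(n+1)^4(2m+1)^3+3\big).
\]
\end{proposition}

No integrability or smallness is assumed, and the cycles need not surround the origin.

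\subsection{Piecewise periodic equations}
Let $-\pi=\sigma_0<\sigma_1<\dots<\sigma_k=\pi$, and consider the $2\pi$-periodic equation
\begin{align}\label{eq9}
\frac{dy}{d\theta}=\frac{A_i(\cos\theta,\sin\theta,y)}{B_i(\cos\theta,\sin\theta,y)}
\qquad\text{for }\sigma_i\le\theta<\sigma_{i+1},
\end{align}
where $A_i,B_i$ are polynomials of degree at most $m$. We consider solutions along which $B_i\neq0$ on $[\sigma_i,\sigma_{i+1}]$ for each $i$. The piecewise generalized Abel equations with trigonometric polynomial coefficients are the case $B_i=1$. Here the degree needed is linear in the number of zones.

\begin{proposition}
Equation \eqref{eq9} has at most $\cS\big(2k(9m+10)+1\big)$ isolated $2\pi$-periodic solutions, and hence at most $\cH\big(8k(9m+10)+7\big)$.
\end{proposition}

\begin{proof}
Cut each interval $[\sigma_i,\sigma_{i+1}]$ into two halves. On a half with midpoint $\theta_0$ put $t=\tan((\theta-\theta_0)/2)\in[-1,1]$. The equation becomes $dy/dt=A/B$ with $A,B$ of degree at most $3m+2$, and $B\neq0$ along the solutions considered. By Lemma \ref{lem1}(i) and (iii), the return map has weight at most $2k(9m+10)$. Now apply Theorem \ref{thm3} and Lemma \ref{lem4}.
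\end{proof}

\subsection{Melnikov functions of any order}
Let $Z_\varepsilon$ be a family of systems of type $(m,d,r)$, and let $\rho$ in an open interval parametrize a transversal section of an annulus of periodic orbits of $Z_0$. Suppose that on each compact subinterval, for small $\varepsilon$, the first return map is defined by orbits made of regular and crossing points and is analytic in $\rho$. Suppose also that its displacement function is
\[
\Delta(\rho,\varepsilon)=\varepsilon^kM_k(\rho)+o(\varepsilon^k).
\]
If $M_k$ changes sign $N$ times, then so does $\Delta(\cdot,\varepsilon)$ for small $\varepsilon>0$, and $Z_\varepsilon$ has at least $N$ crossing limit cycles. Hence $N\le\cP(m,d,r)$. Together with \cite{O}, Theorem \ref{thm1} therefore bounds the number of sign changes of the first nonvanishing Melnikov function by a constant that depends only on the degrees. The constant does not depend on the order $k$, on the unperturbed center, or on the position of the separation curve.

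\end{document}
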